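\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sy}[1]{\mathsf{#1}}
\DeclareMathOperator{\Vor}{Vor}
\DeclareMathOperator{\Cay}{Cay}

\begin{document}
\baselineskip = 15pt

\title{Undecidability of Coloring the Voronoi Tiling of a Lattice\\ with $1024$ Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chromatic number of a Euclidean lattice is the least number of colors needed to color its Voronoi cells so that cells with a common facet differ in color. Dutour Sikiri\'c, Madore, Moustrou and Vallentin asked whether this number is computable. Vallentin, Wei{\ss}bach and Zimmermann asked whether it is always attained by a periodic coloring. We answer both questions in the negative. It is undecidable whether a lattice given by an integer Gram matrix can be colored with $1024$ colors, and some lattice of chromatic number $1024$ has no periodic optimal coloring.
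\end{abstract}


\section{Introduction}

Many undecidable problems in geometry go back to a question of Wang \cite{wang61}. One is given finitely many unit squares with labeled edges, called \textit{Wang tiles}. \textit{Wang's domino problem} asks whether translates of them can fill the square grid so that the two labels on every edge agree. Throughout this paper, a tiling or a coloring is \textit{periodic} if it is invariant under a lattice of translations of full rank. A set of Wang tiles is \textit{aperiodic} if it admits a tiling but no periodic one.

\begin{Theorem}[\cite{b66}]\label{thm_berger}
No algorithm solves Wang's domino problem, and aperiodic sets of Wang tiles exist.
\end{Theorem}

Ollinger \cite{o09} showed that a fixed number of shapes, namely $11$ polyominoes, can simulate any set of Wang tiles by translations. Yang and Zhang \cite{yz24} reduced the number to $6$ in $3$-dimensional space. Their tilings repeat vertically, and the altitude of a piece carries information that would otherwise need additional shapes. Kim \cite{kim25} later reached $2$ polycubes. Building on work of Greenfeld and Tao \cite{gt25} and of OpenAI \cite{openai}, Demaine and Langerman reached a single one.

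\begin{Theorem}[\cite{dl26}]\label{thm_dl}
It is undecidable whether one polycube tiles $\Z^3$ by translations.
\end{Theorem}

These results depend on intricate non-convex shapes. We turn to tilings at the other extreme, where the tile is convex and the translations form a lattice. The \textit{Voronoi cell} of a lattice $\Lambda$ in $n$-dimensional Euclidean space is the polytope $V$ of points that are at least as close to $0$ as to any other lattice point. The cells $v+V$ with $v\in\Lambda$ tile the space. We call $v$ a (strict) \textit{Voronoi vector} if $V\cap(v+V)$ is a facet of $V$, and write $\Vor(\Lambda)$ for the set of these vectors.

For a subset $S=-S$ of an abelian group $G$, the Cayley graph $\Cay(G,S)$ joins two elements of $G$ when their difference lies in $S$. A \textit{$k$-coloring} of a graph always means a proper coloring with at most $k$ colors. A $k$-coloring of $\Lambda$ is a $k$-coloring of its \textit{Voronoi graph} $\Cay(\Lambda,\Vor(\Lambda))$. The least possible $k$ is the \textit{chromatic number} $\chi(\Lambda)$. For example, it is $2$ for the square lattice and $3$ for the hexagonal lattice.

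This invariant was introduced by Dutour Sikiri\'c, Madore, Moustrou and Vallentin \cite{dmmv21}. They observed that $\chi(\Lambda)\le 2^n$. They also determined $\chi(\Lambda)$ for $n\le3$ and for many classical lattices, including $E_8$ and the Leech lattice, and they raised the following question.

\begin{Problem}[{\cite[Section 1.1]{dmmv21}}]\label{pro_compute}
Is there an algorithm that computes $\chi(\Lambda)$ for a given lattice $\Lambda$?
\end{Problem}

Vallentin, Wei{\ss}bach and Zimmermann \cite{vwz24} determined $\chi(\Lambda)$ for all $4$-dimensional lattices, and found a periodic optimal coloring in every case. They listed Problem \ref{pro_compute} as open, together with the next one.

\begin{Problem}[{\cite[Section 1]{vwz24}}]\label{pro_periodic}
Does every lattice $\Lambda$ have a periodic coloring with $\chi(\Lambda)$ colors?
\end{Problem}

Coloring is known to be undecidable for wider classes of graphs. Burr \cite{burr84} proved this for doubly periodic graphs. For Cayley graphs of $\Z^3$ and an unbounded number of colors it follows from Theorem \ref{thm_dl}, because a finite set $T$ tiles $\Z^3$ exactly when $\Cay(\Z^3,(T-T)\setminus\{0\})$ has a $|T|$-coloring. Both arguments choose the edges freely, which is impossible in a Voronoi graph. There are only finitely many Voronoi graphs in each dimension. In dimension $n$, the $n(n+1)/2$ entries of a Gram matrix dictate all of the Voronoi vectors, and there can be $2(2^n-1)$ of them.

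Our main result settles Problem \ref{pro_compute}, even with the number of colors fixed in advance.

\begin{Theorem}\label{thm_main}
It is undecidable whether a lattice $\Lambda$, given by a positive definite integer Gram matrix, satisfies $\chi(\Lambda)\le 1024$. In particular, the chromatic number of a lattice is not computable.
\end{Theorem}

The same construction settles Problem \ref{pro_periodic}.

\begin{Theorem}\label{thm_aperiodic}
There is a lattice $\Lambda$ with an integer Gram matrix such that $\chi(\Lambda)=1024$ and no $1024$-coloring of $\Lambda$ is periodic.
\end{Theorem}

We reduce from Wang's domino problem in two steps. The first step carries the idea of Yang and Zhang \cite{yz24} over to colorings. We force a coloring of $\Z^3$ to repeat vertically, and store information in the altitude at which one color occurs in each column. As in \cite{o09,yz24}, the choice of a Wang tile is recorded by a horizontal offset. Six altitudes and $256$ colors then suffice for every set of Wang tiles. Altitudes in a cyclic group also appear in \cite{kim25}, where the order of the group grows with the input.

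The second step contains the main new technique. We build a lattice in which certain vectors are Voronoi vectors exactly when their sign patterns solve a subset sum equation. Each solution forces a period in every $1024$-coloring, and these periods fold a high-dimensional grid onto the graph from the first step. The lattice has exponentially many other Voronoi vectors, but we can color them properly at the cost of a factor $4$ in the number of colors. The idea of writing subset sum instances into lattices comes from NP-hardness proofs such as \cite{veb81}.

Section \ref{sec_block} prepares a family of lattices and a set of six altitudes. Section \ref{sec_proof} assembles them into proofs of Theorems \ref{thm_main} and \ref{thm_aperiodic}. Section \ref{sec_conclude} lists some questions that remain open.


\section{Building Blocks}\label{sec_block}

Put $q=256$, so that $4q=1024$. We use Voronoi's characterization \cite[Chapter 21, Theorem 10]{cs}: a nonzero $v\in\Lambda$ is a Voronoi vector if and only if $\pm v$ are the only shortest vectors of $v+2\Lambda$. Since $\|v-2v'\|^2=\|v\|^2-4\langle v',v-v'\rangle$, for $v\ne0$ this says
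\begin{equation}\label{eq_voronoi}
v\in\Vor(\Lambda)\quad\Longleftrightarrow\quad \langle v',v-v'\rangle<0\ \text{ for all } v'\in\Lambda\setminus\{0,v\}.
\end{equation}

The first building block is a family of lattices. Let $E=\F_2^9$, a group of order $2q$. Let $e_g$ ($g\in E$) be the unit vectors of $\Z^E$, and let $A\subset\Z^E$ consist of the vectors with coordinate sum $0$. Fix two distinct elements $\alpha,\beta\in E$, and put
\[
d_g=2e_g-e_\alpha-e_\beta\in A\qquad(g\in E).
\]
The parameters of the family are a finite index set $X$, positive rational \textit{weights} $w_j$ ($j\in X$) with sum $1$, and a rational number $0<\eta\le1$. For $I\subseteq X$, let $w(I)=\sum_{j\in I}w_j$ and let $\one_I\in\Z^X$ be the indicator vector of $I$. We abbreviate $\one=\one_X$ and $\one_j=\one_{\{j\}}$.

For a quadruple $v=(a,c,u,y)\in\Z^E\times A\times\Z\times\Z^X$ we always write $x=\sum_g a_g$. The letters $a',c',u',y',x'$ refer in the same way to a quadruple $v'$. Let $\Lambda=\Lambda(w,\eta)$ be the group of quadruples with
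\[
c\equiv x(e_\alpha+e_\beta)\pmod 2,\qquad y\equiv (x+2u)\one\pmod 4,
\]
equipped with the positive definite inner product
\[
\langle v,v'\rangle=a\cdot a'+\tfrac12\,c\cdot c'+(3-\eta)xx'+2uu'+\sum_{j\in X}w_jy_jy'_j .
\]
This is a lattice of dimension $4q+|X|$. A basis and its rational Gram matrix can be computed from the parameters. Multiplying the Gram matrix by a common denominator makes it integral and does not change the Voronoi vectors.

To apply \eqref{eq_voronoi}, we split $\Delta=\langle v',v-v'\rangle$ into the four terms
\begin{align*}
\Delta_a&=a'\cdot(a-a'), & \Delta_0&=(3-\eta)x'(x-x')+2u'(u-u'),\\
\Delta_c&=\tfrac12\,c'\cdot(c-c'), & \Delta_y&=\textstyle\sum_j w_jy'_j(y_j-y'_j).
\end{align*}
The \textit{spread} of a vector in $\Z^E$ is its largest entry minus its smallest entry. For $y\in\Z^X$, let $\mu(y)$ be the total weight of the indices $j$ with $y_j<0$.

The first lemma lists the edges that we will use.

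\begin{Lemma}\label{lem_edges}
For $g,h\in E$, the following are Voronoi vectors of $\Lambda(w,\eta)$.
\begin{itemize}
\item[(i)] $(e_g-e_h,0,0,0)$ and $(0,2e_g-2e_h,0,0)$ if $g\ne h$, and $(0,0,0,4\cdot\one_j)$ if $w_j\le\frac18$.
\item[(ii)] $(e_h,\pm d_g,0,y)$, if $y\in\{1,-3\}^X$ and $\mu(y)\le\frac34$.
\item[(iii)] $(0,0,1,y)$, if $y\in\{2,-2\}^X$.
\item[(iv)] $(-e_h,\pm d_g,1,y)$, if $y\in\{1,-3\}^X$ and $\mu(y)\le\frac14$.
\item[(v)] $(e_g+e_h,0,0,y)$, if $g\ne h$, $y\in\{2,-2\}^X$ and $\mu(y)=\frac34$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each listed vector $v$ satisfies the two congruences that define $\Lambda$. Let $v'\in\Lambda\setminus\{0,v\}$. We must show that $\Delta<0$. The vectors of $\Lambda$ with $x=u=0$ form the sublattice
\[
K=A\times2A\times\{0\}\times4\Z^X .
\]

Let $v$ be as in (i). If $v'\in K$, then $\Delta_0=0$, and no coordinate of $v'$ lies strictly between $0$ and the corresponding coordinate of $v$. So $\Delta\le0$. Equality would require every coordinate of $v'$ to be $0$ or to equal that of $v$. As $a'$ and $c'$ have sum $0$, this would give $v'\in\{0,v\}$. If $v'\notin K$, then $\Delta_0\le-2$. The other three terms add up to at most $\|v\|^2/4\le1$, since $t'(t-t')\le t^2/4$ for real $t,t'$. This proves (i).

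Now let $v$ be as in (ii)--(v). Then $a$ has spread at most $1$, $c$ has spread at most $3$, and $|y_j|\le3$ for all $j$.

Suppose first that $v'\in K$, so that $\Delta_0=0$. For $z\in A$ and a vector $t$ of spread $\sigma$, we have $z\cdot t\le\frac\sigma2\sum_g|z_g|\le\frac\sigma2\,z\cdot z$. Taking $z=a'$ and $z=c'/2$ gives $\Delta_a\le-\frac12a'\cdot a'$ and $\Delta_c\le-\frac18c'\cdot c'$. Also $y'_j(y_j-y'_j)<0$ whenever $y_j'\neq0$, because then $|y'_j|\ge4$. Hence $\Delta<0$. Replacing $v'$ by $v-v'$ does not change $\Delta$, so the same holds if $v-v'\in K$.

It remains to treat $(x',u')\notin\{(0,0),(x,u)\}$. The entries of $a$ lie in $\{0,\pm1\}$, so $\Delta_a\le0$. If $c=0$, then $\Delta_c=-\frac12c'\cdot c'\le 0$. If $c=\pm d_g$, then at most one entry of $c$ is $\pm2$ and the others lie in $\{0,\pm1\}$, so $\Delta_c\le\frac12$. All entries of $y'$ are congruent to $\theta=x'+2u'$ modulo $4$. Maximizing $y'_j(y_j-y_j')$ in each coordinate gives the bounds on $\Delta_y$ in Table \ref{tab_bounds}.

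\begin{table}[H]
\begin{center}
\begin{tabular}{l|cccc}
$\theta \bmod 4$ & $0$ & $1$ & $2$ & $3$\\ \hline
maximum for $y_j=1$ & $0$ & $0$ & $-2$ & $-2$\\
maximum for $y_j=-3$ & $0$ & $0$ & $2$ & $2$\\
bound on $\Delta_y$ for $y\in\{1,-3\}^X$ & $0$ & $0$ & $4\mu-2$ & $4\mu-2$\\ \hline
maximum for $y_j=2$ & $0$ & $1$ & $0$ & $-3$\\
maximum for $y_j=-2$ & $0$ & $-3$ & $0$ & $1$\\
bound on $\Delta_y$ for $y\in\{2,-2\}^X$ & $0$ & $1-4\mu$ & $0$ & $4\mu-3$
\end{tabular}
\end{center}
\caption{Upper bounds on $y'_j(y_j-y_j')$ and on $\Delta_y$, where $\mu=\mu(y)$.}\label{tab_bounds}
\end{table}

\begin{itemize}
\item In (ii), $(x,u)=(1,0)$. Then $\Delta_0\le-2$ and $\Delta_y\le1$, so $\Delta\le-\frac12$.
\item In (iii), $(x,u)=(0,1)$. Again $\Delta_0\le-2$ and $\Delta_y\le1$, so $\Delta\le-1$.
\item In (iv), $(x,u)=(-1,1)$. If $(x',u')$ is $(0,1)$ or $(-1,0)$, then $\Delta_0=0$ and $\theta\equiv2$ or $3$, so $\Delta_y\le-1$. Otherwise $\Delta_0\le-4$ and $\Delta_y\le0$. In both cases $\Delta\le-\frac12$.
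\item In (v), $(x,u)=(2,0)$, and the last row of the table reads $0,-2,0,0$. If $x'\ne1$, then $\Delta_0<0$, so $\Delta<0$. If $x'=1$, then $c'$ has two odd entries, so $\Delta_c\le-1$. Moreover $-2u'^2+\Delta_y\le-2$, whether or not $u'=0$. Hence $\Delta\le(3-\eta)-1-2=-\eta$. \qedhere
\end{itemize}
\end{proof}

In the other direction, we only need to control the Voronoi vectors with $x$ even.

\begin{Lemma}\label{lem_even}
Up to sign, every Voronoi vector of $\Lambda(w,\eta)$ with $x$ even has one of the following forms, where $g\neq h$.
\begin{itemize}
\item[(a)] $(e_g-e_h,0,0,0)$ or $(0,2e_g-2e_h,0,0)$.
\item[(b)] $(0,0,2,0)$ or $(0,0,0,4\cdot\one_j)$.
\item[(c)] $(0,0,1,y)$.
\item[(d)] $(e_g+e_h,0,0,y)$, with $y\in\{2,-2\}^X$ and $|4\mu(y)-3|<\eta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $v$ be a Voronoi vector with $x\ge0$ even, and suppose that neither $v$ nor $-v$ has the form (a) or (b). The vectors in (a) and (b) lie in $\Lambda$, so they and their negatives can be used as $v'$ in \eqref{eq_voronoi}. This shows that $a$ has spread at most $1$, $c$ has spread at most $3$, $|u|\le1$, and $|y_j|\le3$ for all $j$. A nonzero element of $A$ has spread at least $2$. Since $x$ is even, $c\in2A$, and therefore $c=0$.

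Suppose $x=0$. Then $a\in A$, so $a=0$. If $u=0$, then $y\in4\Z^X$, which gives $v=0$. Thus $u=\pm1$, and we have (c).

Suppose $x\ge4$. The entries of $a$ are nonnegative, because their sum is positive and their spread is at most $1$. Choose $a'\in\Z^E$ with sum $2$ and $0\le a'_g\le a_g$ for all $g$. Choose $u'=\pm1$ with $uu'\ge0$. Then $v'=(a',0,u',0)$ lies in $\Lambda\setminus\{0,v\}$, and $\Delta\ge2(3-\eta)(x-2)-2>0$. This contradicts \eqref{eq_voronoi}.

Finally, suppose $x=2$. Then $a=e_g+e_h$ with $g\ne h$. Note that $d_\alpha\cdot d_\alpha=2$. If $u=\pm1$, then $y=0$, and $v'=(e_g,d_\alpha,0,\one)$ gives $\Delta=1-\eta\ge0$, a contradiction. So $u=0$ and $y\in\{2,-2\}^X$. The choices $v'=(e_g,d_\alpha,0,\one)$ and $v'=(e_g,d_\alpha,1,-\one)$ now give
\[
\Delta=3-4\mu(y)-\eta\qquad\text{and}\qquad\Delta=4\mu(y)-3-\eta,
\]
respectively. Both values are negative, and we have (d).
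\end{proof}

For small $\eta$, items (v) and (d) say that the lattice detects the solutions of the subset sum equation $w(I)=\frac34$. The next lemma turns each solution into a period, using the familiar gadget of a complete graph with one edge removed. Put
\[
D=\{(e_0,d_g,0,\one): g\in E\}.
\]
By Lemma \ref{lem_edges}(i), $D$ is a clique of size $2q$.

\begin{Lemma}\label{lem_period}
Let $I\subseteq X$ satisfy $w(I)=\frac34$. Then $\chi(\Lambda)\ge4q$, and every $4q$-coloring of $\Lambda$ is invariant under translation by
\[
t_I=(2e_0,\,0,\,0,\,2\cdot\one-4\cdot\one_I).
\]
\end{Lemma}

\begin{proof}
Let $C=\{(e_0+e_h,0,0,2\cdot\one-4\cdot\one_I):h\in E\}$. By Lemma \ref{lem_edges}(i), it is a clique of size $2q$, and it contains $t_I$. A point of $C$ minus a point of $D$ has the form $(e_h,-d_g,0,\one-4\cdot\one_I)$, which is a Voronoi vector by (ii). So $C\cup D$ is a clique of size $4q$. By (ii) and (v), the origin is adjacent to all points of this clique other than $t_I$. Hence $0$ and $t_I$ have the same color in every $4q$-coloring. The argument applies to every translate of this configuration.
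\end{proof}

The second building block is a set of six altitudes. We take the first six terms of the greedy $B_3$-sequence,
\[
H=\{0,1,4,13,32,71\}\subset\Z_q=\Z/q\Z .
\]
The $56$ multisets of three elements of $H$ have the sums
\begin{gather*}
0,1,2,3,4,5,6,8,9,12,13,14,15,17,18,21,26,27,30,39;\\
32,33,34,36,37,40,45,46,49,58,64,65,68,77,96;\\
71,72,73,75,76,79,84,85,88,97,103,104,107,116,135,\\
142,143,146,155,174,213.
\end{gather*}
These are distinct modulo $q$. It follows that a multiset of two elements of $H$ is also determined by its sum. Equivalently, a nonzero element of $H-H$ is a difference of two elements of $H$ in only one way. The next lemma recovers altitudes from their differences.

\begin{Lemma}\label{lem_rigid}
Let $Y\subseteq\Z_q$ satisfy $|Y|\ge3$ and $Y-Y\subseteq H-H$. Then there is exactly one pair $(t,\varepsilon)\in\Z_q\times\{1,-1\}$ with $Y\subseteq t+\varepsilon H$.
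\end{Lemma}

\begin{proof}
Fix $y_0\in Y$. To each other $y\in Y$, attach the pair $(\xi_1,\xi_2)$ of distinct elements of $H$ with $y-y_0=\xi_1-\xi_2$. Let $(\xi_1,\xi_2)$ and $(\zeta_1,\zeta_2)$ be attached to $y\ne y'$, and write $y-y'=\rho_1-\rho_2$ with $\rho_1,\rho_2\in H$. Then
\[
\xi_1+\zeta_2+\rho_2=\xi_2+\zeta_1+\rho_1,
\]
so the two sides have the same multiset of terms. Suppose that $\xi_1\ne\zeta_1$ and $\xi_2\ne\zeta_2$. Then neither of the terms $\xi_1,\zeta_2$ equals $\xi_2$ or $\zeta_1$. Both would have to be matched with the single term $\rho_1$, which is impossible.

So any two attached pairs agree in exactly one position. If two of them agree in a given position, then any third pair agrees with them there, since it cannot agree with both in the other position. Thus all pairs share their first entry $\xi_1$, or all share their second entry $\xi_2$. Accordingly, $Y\subseteq y_0+\xi_1-H$ or $Y\subseteq y_0-\xi_2+H$.

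Two different translates of $H$, or of $-H$, share at most one element, because nonzero differences are unique. A translate of $H$ and a translate of $-H$ share at most two elements, because sums of two elements are unique. As $|Y|\ge3$, the pair $(t,\varepsilon)$ is unique.
\end{proof}


\section{Proof of Theorems \ref{thm_main} and \ref{thm_aperiodic}}\label{sec_proof}

From a nonempty set $W$ of Wang tiles we will compute first a finite set $S\subset\Z^3$ and then a lattice $\Lambda$, such that
\begin{equation}\label{eq_chain}
\begin{aligned}
W\text{ tiles the plane}\ &\Longleftrightarrow\ \Cay(\Z^3,S)\text{ has a $q$-coloring}\\
&\Longleftrightarrow\ \Lambda\text{ has a $4q$-coloring}.
\end{aligned}
\end{equation}
Both equivalences will also hold when the tiling and the colorings are required to be periodic.

\subsection{The Columns}\label{sub_columns}

We may assume that no tile of $W$ can be its own right or upper neighbor. To arrange this, replace every tile by two copies, indexed by $i\in\{0,1\}$. In copy $i$, append $i$ to the labels of the right and upper edges, and append $1-i$ to the other two labels. The indices must then alternate as on a checkerboard. This affects neither the existence of tilings nor that of periodic tilings.

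Write $W=\{T_1,\dots,T_m\}$, and put
\[
P=2^m+3,\qquad b_1=(2P,0),\qquad b_2=(0,1).
\]
We give the elements $0,1,4,13,32,71$ of $H$ the names $\sy J,\sy L,\sy M,\sy N,\sy R,\sy Z$, and order them cyclically in this way. The tile $T_i$ is encoded by the word
\[
B_i=\sy J\ \sy L^{2^i-1}\ \sy M\,\sy N\ \sy R^{P-2^i-2}\ \sy Z^{P}
\]
of length $2P$, where exponents denote repetition (see Figure \ref{fig_words}). The offset $2^i$ of $\sy M$ from $\sy J$ selects the tile, just as the offset of the meat in the jaw does in \cite{yz24}.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \x/\lab/\col in {0/J/gray!50,1/L/white,2/M/orange!60,3/N/orange!60,4/R/white,5/R/white,6/R/white}
{
\draw [fill=\col] (\x,1.5) rectangle (\x+1,2.5);
\node at (\x+0.5,2) {\textsf{\lab}};
}
\foreach \x/\lab/\col in {0/J/gray!50,1/L/white,2/L/white,3/L/white,4/M/orange!60,5/N/orange!60,6/R/white}
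{
\draw [fill=\col] (\x,0) rectangle (\x+1,1);
\node at (\x+0.5,0.5) {\textsf{\lab}};
}
\foreach \x in {7,...,13}
\foreach \y in {0,1.5}
{
\draw [fill=gray!15] (\x,\y) rectangle (\x+1,\y+1);
\node at (\x+0.5,\y+0.5) {\textsf{Z}};
}
\node at (-0.8,2) {$B_1$};
\node at (-0.8,0.5) {$B_2$};
\end{tikzpicture}
\end{center}
\caption{The words for $m=2$ (top view). Each square is a vertical column of $\Z^3$, and its letter is an altitude.}\label{fig_words}
\end{figure}

Consider the following rules for a function $\omega:\Z^2\to H$. Each is imposed at every $p\in\Z^2$.
\begin{itemize}
\item[(R1)] $\omega(p+(1,0))$ is $\omega(p)$ or its successor in the cyclic order.
\item[(R2)] $\omega(p+(P,0))\ne\omega(p)$.
\item[(R3)] For $b\in\{b_1,b_2\}$, we have $\omega(p)=\sy J$ if and only if $\omega(p+b)=\sy J$.
\item[(R4)] If $\omega(p)=\sy J$ and $\omega(p+(\delta,0))=\sy M$ with $0<\delta<2P$, then $\delta\in\{2^1,\dots,2^m\}$.
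\item[(R5)] Suppose that $b=b_1$ and $T_j$ cannot be the right neighbor of $T_i$, or that $b=b_2$ and $T_j$ cannot be the upper neighbor of $T_i$. If $\omega(p)=\sy M$, then $\omega(p+b+(2^j-2^i+1,0))\ne\sy N$.
\end{itemize}
Each rule forbids certain values $(\xi,\xi')$ of the pair $(\omega(p),\omega(p+s))$, for certain offsets $s$ with $0<\|s\|_\infty\le3P$. For every $s\in\Z^2$ in this range, let $F_s\subseteq\Z_q$ consist of all elements outside $H-H$, together with the differences $\xi'-\xi$ of the pairs forbidden at offset $s$. We call $\omega:\Z^2\to\Z_q$ an \textit{altitude function} if
\[
\omega(p+s)-\omega(p)\notin F_s\qquad\text{for all }p\in\Z^2\text{ and }0<\|s\|_\infty\le3P .
\]
Rule (R2) forbids all pairs of equal letters at its offset. The other rules forbid only pairs of distinct letters, and such a pair is determined by its difference. So a function with values in $H$ is an altitude function if and only if it obeys (R1)--(R5).

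\begin{Lemma}\label{lem_altitude}
$W$ has a (periodic) tiling if and only if there is a (periodic) altitude function.
\end{Lemma}

\begin{proof}
Given a tiling, write the word of the tile at $(k_1,k_2)$ along a row of $\Z^2$, starting at $k_1b_1+k_2b_2$. This defines $\omega:\Z^2\to H$, which is periodic if the tiling is. Rules (R1)--(R4) hold by the form of the words.

Suppose that (R5) fails for some $b,i,j$. Let the offending $\sy M$ belong to a word $B_{i'}$ starting at $o$, and the offending $\sy N$ to a word $B_{j'}$ starting at $o'$. Then
\[
o'-o-b=\big((2^j-2^i)-(2^{j'}-2^{i'}),\,0\big).
\]
The left side lies in $\Z b_1+\Z b_2$, and the right side is horizontal of length less than $2P$. So both sides vanish. Thus $T_{j'}$ is the neighbor of $T_{i'}$ in the direction of $b$, and in particular $i'\ne j'$. Now $2^j-2^i=2^{j'}-2^{i'}\neq0$ forces $(i,j)=(i',j')$. This contradicts the validity of the tiling.

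Conversely, let $\omega$ be an altitude function. We first reduce to the case of values in $H$. Let $Y(p)$ be the set of values of $\omega$ on the horizontal segment from $p$ to $p+(2P,0)$. Since $0\in F_{(P,0)}$, the value changes at least twice along this segment. By the definition of $F_{(1,0)}$, each change adds one of $1,3,9,19,39,-71$. No two of these numbers, equal or not, add up to $0$ modulo $q$. Two consecutive changes therefore give three distinct values, so $|Y(p)|\ge3$.

If $p'-p$ is a unit vector, then all differences of $Y(p)\cup Y(p')$ lie in $H-H$, because $2P+1\le3P$. Apply Lemma \ref{lem_rigid} to $Y(p)$, to $Y(p')$ and to their union. It shows that $Y(p)$ and $Y(p')$ have the same pair $(t,\varepsilon)$. So this pair does not depend on $p$. The function $p\mapsto\varepsilon(\omega(\varepsilon p)-t)$ takes its values in $H$, and at each offset $s$ it has the same set of differences as $\omega$. It is periodic if $\omega$ is. We may therefore assume that $\omega$ takes values in $H$ and obeys (R1)--(R5).

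By (R1) and (R2), each row consists of finite runs of equal letters, which follow one another in the cyclic order. So there is a point $o$ with $\omega(o)=\sy J$ and $\omega(o+(1,0))\ne\sy J$. By (R3), every point $p=o+k_1b_1+k_2b_2$ has the same property. The row returns to $\sy J$ at $p+b_1$, so it passes from $\sy M$ to $\sy N$ on the way. Let $\delta$ be the least positive integer with $\omega(p+(\delta,0))=\sy M$ and $\omega(p+(\delta+1,0))=\sy N$. Then $\delta<2P$, so $\delta=2^i$ for some $i\in\{1,\dots,m\}$ by (R4). Place $T_i$ at $(k_1,k_2)$. By (R5), neighboring tiles match. The tiling is periodic if $\omega$ is.
\end{proof}

We now add the third dimension. Let
\[
S=\{(0,0,z):0<|z|<q\}\ \cup\ \{\pm(s,z):0<\|s\|_\infty\le3P,\ 0\le z<q,\ z\bmod q\in F_s\}.
\]
This is a finite symmetric subset of $\Z^3\setminus\{0\}$. Since $2\notin H-H$, it contains $(1,0,2)$ and $(0,1,2)$ as well as $(0,0,1)$, so it generates $\Z^3$. Any $q$ consecutive points of a column $\{p\}\times\Z$ form a clique in $\Cay(\Z^3,S)$.

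\begin{Lemma}\label{lem_columns}
There is a (periodic) altitude function if and only if $\Cay(\Z^3,S)$ has a (periodic) $q$-coloring.
\end{Lemma}

\begin{proof}
If $\omega$ is an altitude function, then $(p,z)\mapsto z-\omega(p)\bmod q$ is a $q$-coloring. Conversely, in a $q$-coloring any $q$ consecutive points of a column show each color once. So every column is colored with period $q$. Fix one color, and let $\omega(p)\in\Z_q$ be the altitude at which it occurs in the column over $p$. If $\omega(p+s)-\omega(p)\in F_s$, then two points of this color are adjacent. Hence $\omega$ is an altitude function. Both constructions preserve periodicity.
\end{proof}

Lemmas \ref{lem_altitude} and \ref{lem_columns} give the first equivalence in \eqref{eq_chain}.

\subsection{The Lattice}\label{sub_lattice}

Let $S^+$ be the set of lexicographically positive elements of $S$. A \textit{relation} is a vector $\nu\in\Z^{S^+}$ with $\sum_s\nu_ss=0$. Compute a basis of the group of relations. Choose an integer $r\ge2$ that bounds the absolute values of all entries of the basis vectors.

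The index set $X$ consists of two \textit{heavy} indices $j_1,j_2$ and the set of \textit{light} indices
\[
X_0=S^+\times\{1,\dots,2r\}.
\]
For a light index $j=(s,i)$ we put $s_j=s$, and call $j$ a \textit{copy} of $s$. Define
\[
\pi:\Z^{X_0}\to\Z^3,\quad \pi(z)=\sum_{j\in X_0}z_js_j,\qquad\text{and}\qquad\gamma=r\sum_{s\in S^+}s .
\]
The map $\pi$ is onto, because $S^+$ generates $\Z^3$. The vector $\gamma$ belongs to the finite set $\pi(\{0,1\}^{X_0})$.

Choose a linear map $\ell:\Z^3\to\Z$ that is positive on $S^+$ and injective on $\pi(\{0,1\}^{X_0})$. The map $(z_1,z_2,z_3)\mapsto N^2z_1+Nz_2+z_3$ works for all large integers $N$, so $\ell$ can be found by a search. Put $\lambda=\ell(\gamma)$, a positive integer, and set
\[
w_{j_1}=\frac{11}{16},\qquad w_{j_2}=\frac3{16},\qquad w_j=\frac{\ell(s_j)}{16\lambda}\ \ (j\in X_0),\qquad\eta=\frac1{4\lambda}.
\]
The light weights add up to $\frac18$, so all weights add up to $1$. Our lattice is $\Lambda=\Lambda(w,\eta)$.

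Call a set $I\subseteq X$ \textit{balanced} if $I=\{j_1\}\cup I_0$ with $I_0\subseteq X_0$ and $\sum_{j\in I_0}s_j=\gamma$. For every $I\subseteq X$ we have
\begin{equation}\label{eq_balanced}
|4w(I)-3|<\eta\quad\Longleftrightarrow\quad w(I)=\tfrac34\quad\Longleftrightarrow\quad I\text{ is balanced}.
\end{equation}
The first equivalence holds because $4w(I)-3$ is an integer multiple of $\eta$. For the second, a set without $j_1$ has weight at most $\frac5{16}$, and a set with both heavy indices has weight at least $\frac{14}{16}$. A set $\{j_1\}\cup I_0$ with $I_0\subseteq X_0$ has weight $\frac34$ exactly when $\ell(\sum_{j\in I_0}s_j)=\ell(\gamma)$. By the choice of $\ell$, this means that it is balanced.

Balanced sets exist: take $j_1$ and $r$ copies of each $s\in S^+$. So $\chi(\Lambda)\ge4q$ by Lemma \ref{lem_period}.

\subsection{Coloring the Space}\label{sub_coloring}

The next two lemmas give the second equivalence in \eqref{eq_chain}.

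\begin{Lemma}\label{lem_up}
If $\Cay(\Z^3,S)$ has a (periodic) $q$-coloring, then $\Lambda$ has a (periodic) $4q$-coloring.
\end{Lemma}

\begin{proof}
Let $\Lambda_1$ be the sublattice of index $2$ on which $x$ is even. It suffices to color the subgraph induced on $\Lambda_1$ with $2q$ colors. The other coset then receives a translate of this coloring, in $2q$ new colors.

Let $\Lambda_0$ be the sublattice on which both $x$ and $u$ are even, and put $v_0=(0,0,1,2\cdot\one)$. Then $\Lambda_1$ is the disjoint union of $\Lambda_0$ and $\Lambda_0+v_0$. Fix any $s_*\in S$, and set $s_{j_1}=s_{j_2}=s_*$. Define homomorphisms $\tau:\Lambda_1\to E$ and $\psi:\Lambda_0\to\Z^3$ by
\[
\tau(v)=\sum_{g\in E}\Big(a_g+\frac{c_g}2\Big)g,\qquad
\psi(v)=\sum_{j\in X}\frac{x-y_j}4\,s_j+\frac u2\,s_*-\frac x2\,(\gamma+s_*).
\]
All coefficients are integers, by the congruences that define $\Lambda$. Note that $\tau(v_0)=0$.

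Write the given coloring as $\varphi:\Z^3\to\F_2^8$, and identify $E$ with $\F_2^8\times\F_2$. Define $\kappa:\Lambda_1\to E$ by
\[
\kappa(v+iv_0)=\tau(v)+\big(\varphi(\psi(v)),\,i\big)\qquad(v\in\Lambda_0,\ i\in\{0,1\}).
\]
We check that $\kappa$ changes whenever a vector $v'$ from Lemma \ref{lem_even} is added to its argument.
\begin{itemize}
\item In case (a), $v'\in\Lambda_0$, $\psi(v')=0$ and $\tau(v')=g+h\ne0$.
\item In case (b), $v'\in\Lambda_0$ and $\tau(v')=0$. Also $\psi(v')$ is $s_*$ or $-s_j$, so it lies in $S$, and the value of $\varphi$ changes.
\item In case (c), $\tau(v')=0$ and the parity $i$ of $u$ changes. So the last coordinate of $\kappa$ changes.
\item In case (d), $v'\in\Lambda_0$ and $y'=2\cdot\one-4\cdot\one_I$, where $I$ is balanced by \eqref{eq_balanced}. Hence $\psi(v')=\sum_{j\in I}s_j-(\gamma+s_*)=0$, while $\tau(v')=g+h\ne0$.
\end{itemize}
So $\kappa$ is a proper coloring of $\Lambda_1$ with $2q$ colors. It is periodic if $\varphi$ is.
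\end{proof}

\begin{Lemma}\label{lem_down}
If $\Lambda$ has a (periodic) $4q$-coloring, then $\Cay(\Z^3,S)$ has a (periodic) $q$-coloring.
\end{Lemma}

\begin{proof}
Let $\kappa$ be a $4q$-coloring of $\Lambda$. Regard $\Z^{X_0}$ as the subgroup of $\Z^X$ with zero heavy coordinates. For $z\in\Z^{X_0}$, write $\hat z=(0,0,0,4z)\in\Lambda$.

\textit{Step 1: the periods.} Let $G$ be the group generated by the vectors $\one_I-\one_{I'}$, where $I$ and $I'$ are balanced. Clearly $G\subseteq\ker\pi$. For such a generator $z$ we have $\hat z=t_{I'}-t_I$. So by \eqref{eq_balanced} and Lemma \ref{lem_period}, $\hat z$ is a period of $\kappa$ for every $z\in G$.

We claim that $G=\ker\pi$. Let $\Sigma:\Z^{X_0}\to\Z^{S^+}$ be the map that adds up the coordinates of the copies of each $s$. Then $\ker\pi$ is the preimage under $\Sigma$ of the group of relations.

Let $j\ne j'$ be copies of the same element. Choose a balanced set with $r$ copies of each element of $S^+$ that contains $j$ but not $j'$. Exchanging $j$ for $j'$ gives another balanced set, so $\one_j-\one_{j'}\in G$. Hence $\ker\Sigma\subseteq G$. Next, let $\nu$ be a vector of our basis of relations. Since $|\nu_s|\le r$, there is a balanced set $I$ with $r+\nu_s$ copies of each $s$. If $I'$ is a balanced set with $r$ copies of each $s$, then $\Sigma(\one_I-\one_{I'})=\nu$. So $\Sigma(G)$ contains all relations, and the claim follows.

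\textit{Step 2: folding the grid.} By Step 1, for each $v\in\Lambda$ there is a well-defined function $\varphi_v$ on $\Z^3$ with
\[
\varphi_v(\pi(z))=\kappa(v+\hat z)\qquad(z\in\Z^{X_0}).
\]
For a light index $j$ we have $w_j\le\frac18$, so $(0,0,0,4\cdot\one_j)$ is a Voronoi vector by Lemma \ref{lem_edges}(i). Hence every $\varphi_v$ is a proper coloring of $\Cay(\Z^3,S)$. It is periodic if $\kappa$ is.

\textit{Step 3: counting colors.} It remains to show that $\varphi_0$ uses only $q$ of the $4q$ colors. Let $Q$ be a clique of size $q$ in $\Cay(\Z^3,S)$, translated so that its lexicographically least element is $0$. Then $Q\subseteq S^+\cup\{0\}$. With $v_0=(0,0,1,2\cdot\one)$ as before, put
\begin{align*}
U_1&=\{(0,0,0,4\cdot\one_I):I\subseteq S^+\times\{1,2\}\},\\
U_2&=\{v_0-(0,0,0,4\cdot\one_{I'}):I'\subseteq S^+\times\{3\}\}.
\end{align*}
The sets $I$ and $I'$ here are disjoint, and each has weight at most $\frac18$. The elements of $D-U_1$, $U_2-U_1$ and $U_2-D$ have the respective forms
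\[
(e_0,d_g,0,\one-4\cdot\one_I),\quad(0,0,1,2\cdot\one-4\cdot\one_{I\cup I'}),\quad(-e_0,-d_g,1,\one-4\cdot\one_{I'}).
\]
They are Voronoi vectors by Lemma \ref{lem_edges}(ii), (iii) and (iv).

Let $p\in\Z^3$, and choose $z$ with $\pi(z)=p$. By the previous paragraph, the sets $\hat z+D$, $\hat z+U_1$ and $\hat z+U_2$ carry pairwise disjoint sets of colors. The clique $\hat z+D$ carries $2q$ colors. The set $\hat z+U_2$ carries all colors of $\varphi_{v_0}(p-Q)$, and there are $q$ of these because $p-Q$ is a clique. So $\hat z+U_1$ carries at most $q$ colors.

For each $s\in S^+$, the colors of $\hat z+U_1$ include both $\varphi_0(p+Q)$ and $\varphi_0(p+s+Q)$. Each of these two sets has exactly $q$ elements, so they are equal. Since $S^+$ generates $\Z^3$, the set $\varphi_0(p+Q)$ does not depend on $p$. It contains $\varphi_0(p)$, so $\varphi_0$ is a $q$-coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
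An integer Gram matrix of $\Lambda$ can be computed from $W$. By Lemmas \ref{lem_altitude}--\ref{lem_down}, $W$ tiles the plane if and only if $\chi(\Lambda)\le1024$. An algorithm deciding this inequality would therefore contradict Theorem \ref{thm_berger}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_aperiodic}]
Apply the construction to an aperiodic set $W$. Then $\chi(\Lambda)\le1024$ by \eqref{eq_chain}, and $\chi(\Lambda)\ge1024$ by Section \ref{sub_lattice}. By Lemmas \ref{lem_down}, \ref{lem_columns} and \ref{lem_altitude}, a periodic $1024$-coloring of $\Lambda$ would give a periodic tiling by $W$.
\end{proof}

\noindent\textbf{Remark 1}. The dimension in Theorem \ref{thm_main} cannot be fixed. In each dimension there are finitely many Voronoi graphs, and isomorphism between them can be tested (see \cite{vwz24}). So a finite table gives $\chi(\Lambda)$ in that dimension. The number $1024$, on the other hand, can be replaced by any larger power of $2$. The proof is unchanged if $q\ge256$ is a power of $2$ and $E$ is the $\F_2$-vector space of order $2q$.

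\medskip

\noindent\textbf{Remark 2}. Gurevich and Koryakov \cite{gk72} proved that it is undecidable whether a set of Wang tiles has a periodic tiling. By the periodic version of \eqref{eq_chain}, the least number of colors in a \textit{periodic} coloring of a lattice is not computable either.

\medskip

\noindent\textbf{Remark 3}. The set $\Vor(\Lambda)$ is computable from a Gram matrix. By the theorem of de Bruijn and Erd\H{o}s \cite{be51}, $\chi(\Lambda)>k$ holds exactly when some finite subgraph has no $k$-coloring. So the Gram matrices with $\chi(\Lambda)>1024$ can be enumerated by an algorithm. By Theorem \ref{thm_main}, those with $\chi(\Lambda)\le1024$ cannot.


\section{Conclusion}\label{sec_conclude}

The Voronoi tiling of a lattice is periodic and has a single convex tile, yet its colorings with $1024$ colors can simulate any set of Wang tiles. As a result, the chromatic number of a lattice is not computable, and it need not be attained periodically. We have not tried to minimize the number of colors or the dimension. Our lattices are also special, in that they have fewer than $2(2^n-1)$ Voronoi vectors. This leaves three natural questions.

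\begin{Problem}
What is the least $k$ for which it is undecidable whether $\chi(\Lambda)\le k$?
\end{Problem}

\begin{Problem}
What is the least dimension of a lattice with no periodic optimal coloring?
\end{Problem}

\begin{Problem}
Is $\chi(\Lambda)$ computable for generic lattices, that is, for $n$-dimensional lattices with $2(2^n-1)$ Voronoi vectors, where $n$ is part of the input?
\end{Problem}


\end{document}
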